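\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cum}{cum}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sD}{\mathsf D}
\newcommand{\cN}{\mathcal N}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\sB}{\mathscr B}
\newcommand{\cev}[1]{\overleftarrow{#1}}
\renewcommand{\vec}[1]{\overrightarrow{#1}}

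\title{A Second-Order Boltzmann-Gibbs Principle for Long-Range and Inhomogeneous Gibbs Measures, and a Sharp Threshold for the Stochastic Burgers Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the second-order Boltzmann-Gibbs principle for one-dimensional lattice gases whose stationary measure is a strongly mixing Gibbs measure with summable interaction. The interaction need not be small, of finite range or translation invariant. As an application, we study a weakly driven lattice gas with Dyson interaction $r^{-s}$ at every temperature above the critical one. Its equilibrium fluctuations converge to the stochastic Burgers equation if $s>\frac32$, and to a dispersive stochastic Burgers equation if $s=\frac32$. If $1<s<\frac32$, they converge to a linear equation once a diverging dispersion is removed. We also obtain the Burgers limit for the degenerate Katz-Lebowitz-Spohn model at every density and interaction strength.
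\end{abstract}

\tableofcontents

\section{Introduction}
The \textit{Boltzmann-Gibbs principle} of Brox and Rost \cite{br84} replaces a local observable of a conservative particle system, inside a time integral, by a multiple of the density. Gon\c calves and Jara \cite{gj14} identified the next term, which is quadratic in the density. This \textit{second-order principle} leads from weakly asymmetric particle systems to energy solutions of the stochastic Burgers equation, which are unique by \cite{gp18}.

The usual proof needs a spectral gap for the conservative dynamics and an equivalence of ensembles. Gon\c calves, Jara and Sethuraman \cite{gjs15} gave an abstract version and verified its hypotheses for product measures and for a nearest-neighbour Gibbs measure. The recent papers \cite{ds26,gab26} also take this route. For product measures, \cite{gjs17} dispenses with both inputs. Gon\c calves, Ricciuti and Sch\"utz \cite{grs25} extended that argument to translation-invariant measures for which a particle jump changes the weight by a factor $1+O(N^{-\alpha})$ and correlations are $O(N^{-\beta})$. On the diffusive scale they need $\alpha\ge\frac43$, so that the total interaction energy of their Gibbs measures tends to zero. They leave open the case of measures that are not translation invariant.

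Here we remove the smallness, the finite range and the translation invariance. Theorem \ref{thm:bg} holds for summable interactions under a static mixing condition, for general quasi-local observables, and for possibly degenerate rates. It covers all bounded finite-range interactions, including disordered ones, and the Dyson ferromagnet throughout its high-temperature phase. If the interaction decays faster than $r^{-3/2}$ by a power, the error is the one found in \cite{gj14} for product measures. We know of no earlier second-order principle for interacting measures of infinite range or without translation invariance.

The proof uses neither a gap for the conservative dynamics nor an equivalence of ensembles, and it has no induction on scales. We write the observable as a divergence with respect to the creation of a particle, through a covariance representation in the spirit of \cite{hs94}. The required regularity comes from block dynamics, as in \cite{sz92}. Creating a particle at one site rather than another differs by particle jumps, so the place of creation can be averaged over a box. Doing this twice produces the quadratic term. The two-step replacement is modelled on \cite{gjs17}, and the summation by parts along a flow on \cite{jm18}.

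As an application, we consider a driven gradient dynamics for the Dyson interaction $r^{-s}$. Gradient rates for finite-range interactions were constructed by Nagahata \cite{nag98}. We determine the limit of the equilibrium fluctuations for every $s>1$ and find that the stochastic Burgers equation appears exactly when $s>\frac32$. The obstruction is a nonlocal linear term in the current. We also extend the result of \cite{grs25} for the Katz-Lebowitz-Spohn (KLS) model \cite{kls84} to interactions of order one, using the mobile clusters of \cite{bgs16}.

Some cases remain outside our results. We say nothing at or below the critical temperature. The applications assume the gradient condition, although Theorem \ref{thm:bg} does not. Finally, the hypotheses of \cite{grs25} also admit measures that are not regular Gibbs measures in our sense, and we do not treat those.

\section{Statement of Results}
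\subsection{The Second-Order Boltzmann-Gibbs Principle}
Let $\T_N=\Z/N\Z$, let $|x|$ be the distance from $x$ to $0$, and let $\Omega_N=\{0,1\}^{\T_N}$. We consider a Markov process on $\Omega_N$ with generator $\mathcal L^N$, observed at times $tN^a$ and started from a stationary measure $\nu\propto e^{-H}$. We write $E$ and $\|\cdot\|_p$ for expectation and norms under $\nu$, and $\EE$ for expectation on paths. Also, $\bar g=g-Eg$, and $E_B$ is the conditional expectation given the sites outside $B$. With $g|_{y=i}$ denoting $g$ with $\eta_y$ frozen at $i$, set
\[
D_yg=g|_{y=1}-g|_{y=0},\qquad D_Y=\prod_{y\in Y}D_y,\qquad \nabla_xg(\eta)=g(\eta^{x,x+1})-g(\eta),
\]
where $\eta^{x,x+1}$ is $\eta$ with $\eta_x$ and $\eta_{x+1}$ exchanged.

Fix a \textit{weight}, that is, a concave, increasing, unbounded function $\omega$ on $[0,\infty)$ with $\omega(0)=1$. Put $\omega(Y)=\omega(\max_{y\in Y}|y|)$ and $\omega(\varnothing)=1$. For a \textit{family} $f=(f_x)_{x\in\T_N}$ of functions on $\Omega_N$, define
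\[
[f]_{k,\omega}=\sum_{Y\subset\T_N,\ \#Y\le k}\omega(Y)\max_x\|D_{x+Y}f_x\|_\infty ,
\]
and let $[f]_k$ be the same sum without the weight. We call $f$ \textit{regular} if $[f]_{4,\omega}$ is bounded in $N$. The translates of a local function are regular. So is $f_x=\sum_{y\ne x}J(|x-y|)\eta_y$ when $\sum_r|J(r)|\omega(r)<\infty$, and every summable $J$ admits such a weight.

\subsubsection{Assumptions}
\noindent\textbf{\textsc{Assumption 1} (Interaction).} The family $(D_xH)_x$ is regular.

\medskip\noindent\textbf{\textsc{Assumption 2} (Mixing).} There is $K=K_N:\T_N\to[0,\infty)$ with $\sup_N\sum_dK(d)\omega(|d|)<\infty$ such that, for every interval $B$, every $y\notin B$ and every function $g$ of the sites in $B$,
\[
\|D_yE_Bg\|_\infty\le\sum_{z\in B}K(z-y)\|D_zg\|_\infty .
\]

\noindent\textbf{\textsc{Assumption 3} (Dirichlet Form).} With $\mathscr D(U)=-E[U\mathcal L^NU]$, we have for all $U$
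\[
\mathscr E(U):=\sum_x\|\nabla_xU\|_{3/2}^2\le C\big(\mathscr D(U)+N^{-3}\|U\|_2^2\big).
\]

Assumption 3 follows from the ellipticity assumed in \cite{grs25}, and it also holds for the degenerate rates of Section \ref{sec:kls}. Below, $C$ and $c$ are positive constants that depend only on $\omega$ and the bounds in the assumptions.

For $s>1$, let $\beta_c(s)$ be the supremum of the $\beta$ for which the zero-field Ising model on $\Z$ with couplings $\frac14\beta r^{-s}$ has finite susceptibility. By \cite{abf87} this is the usual critical point. It is infinite for $s>2$.

\begin{proposition}\label{prop:mix}
Assumption 2 follows from Assumption 1 in each of the following cases:
\begin{enumerate}[i)]
\item $H$ has range bounded in $N$;
\item $\sup_N\frac14\sum_{d}\max_x\|D_{x+d}D_xH\|_\infty<1$;
\item $H=-\sum_{\{x,y\}}J(|x-y|)\eta_x\eta_y-\sum_x\mu_x\eta_x$, where $0\le J(r)\le\beta r^{-s}$, $\beta<\beta_c(s)$, and $\omega(r)=(1+r)^\vartheta$ with $0<\vartheta<\min(1,s-1)$.
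\end{enumerate}
\end{proposition}

\subsubsection{Main Result}
Let $\Pi$ be the orthogonal projection in $L^2(\nu)$ onto the affine functions of $\eta$, and let $f^\perp_x=f_x-\Pi f_x$. Let $\nu_\lambda\propto e^{\lambda\sum_y\eta_y}\nu$. Denote by $\dot f_x$ and $\ddot f_x$ the first two derivatives of $\lambda\mapsto E_{\nu_\lambda}[f_x]$ at $0$, and put $\chi_y=\dot\eta_y$. The local chemical potentials to the right and to the left of $x$ are
\[
\vec\lambda^L_x=\frac{\sum_{v=1}^L\bar\eta_{x+v}}{\sum_{v=1}^L\chi_{x+v}},\qquad
\cev\lambda^L_x=\frac{\sum_{v=1}^L\bar\eta_{x-v}}{\sum_{v=1}^L\chi_{x-v}}.
\]
Let $\mathcal Q^L_x$ be either $\cev\lambda^L_x\vec\lambda^L_x$ or $(\vec\lambda^L_x)^2$, minus its mean. Finally, let $\|G\|^2=\sum_xG(x)^2$ and $\|G\|_{2,N}^2=\|G\|^2/N$.

\begin{theorem}[Second-Order Boltzmann-Gibbs Principle]\label{thm:bg}
Let Assumptions 1, 2 and 3 hold. There are constants $C$ and $L_0$ such that, for every family $f$, every integer $L_0\le L\le N/2$, every $t>0$ and every continuous $G:[0,t]\times\T_N\to\mathbb R$,
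\begin{equation}\label{eq:bg}
\begin{split}
\EE\bigg[\bigg(\int_0^t&\sum_xG_\tau(x)\Big\{f^\perp_x-\tfrac12\ddot f^\perp_x\,\mathcal Q^L_x\Big\}(\eta_{\tau N^a})\,d\tau\bigg)^2\bigg]\\
&\le C[f]_{4,\omega}^2\bigg\{\frac{L}{N^{a-1}}+\frac{tN}{L^2}+\frac{tN}{L\,\omega(L)^2}\bigg\}\int_0^t\|G_\tau\|_{2,N}^2\,d\tau .
\end{split}
\end{equation}
\end{theorem}

Suppose that $H$ is translation invariant and that the $f_x$ are translates of $f_0$. Let $\varphi_f$ be the mean of $f_0$ under $\nu_\lambda$, as a function of the density, and let $\rho=E\eta_0$. Since $\dot f^\perp=0$, the chain rule gives $\ddot f^\perp_x=\chi_0^2\varphi_f''(\rho)$. The quadratic term is then the familiar $\frac12\varphi_f''(\rho)\cev\eta^L_x\vec\eta^L_x$ or $\frac12\varphi_f''(\rho)(\vec\eta^L_x)^2$, centred, where $\vec\eta^L_x=L^{-1}\sum_{v=1}^L\bar\eta_{x+v}$ and $\cev\eta^L_x$ is its mirror image.

\begin{corollary}
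If $a=2$, $L=\lfloor\eps N\rfloor$, $f$ is regular and $G$ is bounded, then the left-hand side of \eqref{eq:bg} tends to zero as $N\to\infty$ and then $\eps\to0$, whatever the weight $\omega$.
\end{corollary}

\begin{remark}
In \cite{grs25} the observable is $\bar\eta_x\bar\eta_{x+1}$ and no projection is subtracted. That form cannot hold for interactions of order one. For $H=N^{-\alpha}\sum_x\eta_x\eta_{x+1}$ the observable has mean of order $N^{-\alpha}$, which contributes $tN^{1-\alpha}$ when $G\equiv1$. Theorem \ref{thm:bg} applies to this measure for all $\alpha\ge0$.
\end{remark}

\subsection{Application to Driven Lattice Gases}
\subsubsection{Dynamics and Invariant Measure}
Let $H$ be translation invariant, and let $r$, $l$, $h$ be regular families of translates. Assume that $r_x\ge0$ vanishes unless $(\eta_x,\eta_{x+1})=(1,0)$, and that
\begin{equation}\label{eq:grad}
\nu(\eta)l_x(\eta)=\nu(\eta^{x,x+1})r_x(\eta^{x,x+1}),\qquad r_x-l_x=h_x-h_{x+1}.
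\end{equation}
Given $b_N\to b\in\mathbb R$, take $a=2$ and
\begin{equation}\label{eq:gen}
\mathcal L^N=\sum_x\Big\{\Big(\frac12+\frac{b_N}{2\sqrt N}\Big)r_x+\Big(\frac12-\frac{b_N}{2\sqrt N}\Big)l_x\Big\}\nabla_x .
\end{equation}
By \eqref{eq:grad}, $\nu$ is stationary and the adjoint is obtained by changing $b_N$ to $-b_N$. Put $j=\frac12(r+l)$, $\varphi_N=\varphi_j$, $\rho_N=E\eta_0$ and $\chi_N=\chi_0$. We assume that the following limits exist, with $\sD>0$:
\begin{equation}\label{eq:coef}
\chi_N\to\chi,\qquad Ej_0\to2\sD\chi,\qquad \varphi_N''(\rho_N)\to\varphi''.
\end{equation}
We set $\Lambda=\frac12b\varphi''$. Two models will be considered.

The \textit{KLS model} of \cite{grs25} has $H=\log\frac{1+\epsilon_N}{1-\epsilon_N}\sum_x\eta_x\eta_{x+1}-\mu\sum_x\eta_x$ and
\[
r_x=\eta_x(1-\eta_{x+1})\{(1+\epsilon_N)\eta_{x-1}+(1-\epsilon_N)\eta_{x+2}\}.
\]

The \textit{Dyson lattice gas} has $H=-\sum_{\{x,y\}}J(|x-y|)\eta_x\eta_y-\mu\sum_x\eta_x$ with $J(r)=\beta r^{-s}$. A hole at $x$ exchanges with a neighbouring particle at a rate proportional to
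\[
\mathfrak h_x=(1-\eta_x)\exp\bigg\{\sum_{i,i'\ge1,\ i+i'\le N/2}\big(J(i+i'-1)-J(i+i')\big)\eta_{x-i}\eta_{x+i'}\bigg\}.
\]
That is, $r_x=\eta_x\mathfrak h_{x+1}$ and $l_x=\mathfrak h_x\eta_{x+1}$. For $\beta=0$ this is the weakly asymmetric simple exclusion process.

\subsubsection{Stationary Energy Solutions}
Let $\mathfrak A$ be a Fourier multiplier on $\T=\mathbb R/\Z$ with symbol $i\mathfrak a(n)$, where $\mathfrak a$ is real, odd and $O(n^2)$. Consider
\begin{equation}\label{eq:sbe}
\partial_t\sY=\sD\Delta\sY+\mathfrak A\sY-\Lambda\nabla(\sY^2)+\sqrt{2\sD\chi}\,\nabla\dot{\mathscr W}.
\end{equation}
The stochastic Burgers equation is the case $\mathfrak A=0$. For a distribution-valued process $\sY$, let
\[
\sB^\eps_t(\phi)=\int_0^t\int_\T\sY_\tau\big(\eps^{-1}\mathbf 1_{(u,u+\eps]}\big)^2\nabla\phi(u)\,du\,d\tau .
\]

\begin{definition}\label{def:es}
A continuous process $(\sY_t)_{t\ge0}$ in $\mathfrak D'(\T)$ is a \textit{stationary energy solution} of \eqref{eq:sbe} if the following hold for all smooth $\phi$.
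\begin{enumerate}[i)]
\item Each $\sY_t$ is a white noise of variance $\chi$.
\item If $\Lambda\ne0$, then for $\delta\le\eps$ the increment of $\sB^\eps(\phi)-\sB^\delta(\phi)$ over $[t',t]$ has second moment at most $C\eps(t-t')\|\nabla\phi\|_{L^2}^2$. We write $\sB=\lim_{\eps\to0}\sB^\eps$.
\item $\sY_t(\phi)-\sY_0(\phi)-\int_0^t\sY_\tau(\sD\Delta\phi-\mathfrak A\phi)d\tau-\Lambda\sB_t(\phi)$ is a continuous martingale with bracket $2\sD\chi t\|\nabla\phi\|_{L^2}^2$.
\item For each $T$, the process $(\sY_{T-t})_{t\le T}$ satisfies iii) with $(-\mathfrak A,-\Lambda)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:uniq}
Stationary energy solutions of \eqref{eq:sbe} are unique in law.
\end{proposition}
For $\mathfrak A=0$ this is due to Gubinelli and Perkowski \cite{gp18,gp20}. The extension to antisymmetric linear terms is noted in \cite{gpp24}. We include the argument in Appendix \ref{app:uniq}.

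\subsubsection{Convergence of Equilibrium Fluctuations}
In a frame of velocity $v_N$, the density fluctuation field is
\[
\sY^N_t(\phi)=\frac1{\sqrt N}\sum_x\phi\Big(\frac xN-v_Nt\Big)\bar\eta_{tN^2}(x).
\]
Convergence below is in law, in the Skorohod space of $\mathfrak D'(\T)$-valued paths.

\begin{theorem}\label{thm:sbe}
Let \eqref{eq:gen} satisfy Assumptions 1, 2, 3 and \eqref{eq:coef}, with $\omega(N)/\sqrt N\to\infty$. For $v_N=b_N\sqrt N\varphi_N'(\rho_N)$, the field $\sY^N$ converges to the stationary energy solution of \eqref{eq:sbe} with $\mathfrak A=0$. This applies to the KLS model for every $\mu\in\mathbb R$, whenever $\epsilon_N\to\epsilon\in(-1,1)$.
\end{theorem}

The KLS case treated in \cite{grs25} is $\mu=0$ and $\epsilon_N=O(N^{-4/3})$. A bias $N^{-\gamma}$ with $\gamma>\frac12$ corresponds to $b=0$.

For the last result, let $\hat\eta(n)=N^{-1/2}\sum_xe^{-2\pi inx/N}\bar\eta_x$ and $S_N(n)=E|\hat\eta(n)|^2$. Define
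\[
\varpi_N(n)=-\frac{N^2\operatorname{Im}E[\hat\eta(-n)\mathcal L^N\hat\eta(n)]}{S_N(n)},\qquad
\mathfrak m(n)=\int_{-1/2}^{1/2}\frac{1-\cos2\pi nu}{|u|^s}\,du\quad(s<2),
\]
and let $\mathfrak M$ be the multiplier with symbol $\mathfrak m$, which has order $s-1$.

\begin{theorem}\label{thm:dyson}
Consider the Dyson lattice gas with $s>1$, $0<\beta<\beta_c(s)$, $\mu\in\mathbb R$ and $b_N=b\ne0$. Let $\rho$ be its limiting density and $P=P(\rho)$ its pressure. Then \eqref{eq:coef} holds with $2\sD\chi=\rho e^{-P}$ and $\varphi''=\frac{d^2}{d\rho^2}(\rho e^{-P})$. Moreover:
\begin{enumerate}[i)]
\item if $s>\frac32$, then for suitable $v_N$ the field $\sY^N$ converges to the stationary energy solution of \eqref{eq:sbe} with $\mathfrak A=0$;
\item if $s=\frac32$, the same holds with $\mathfrak A=b\beta\rho^2e^{-P}\,\nabla\mathfrak M$;
\item if $s<\frac32$, then $\sY^N$ is not tight for any choice of $v_N$. The field with Fourier coefficients $e^{i\varpi_N(n)t}\hat\eta_{tN^2}(n)$ converges to the solution, started from an independent white noise of variance $\chi$, of
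\begin{equation}\label{eq:lin}
\partial_t\sZ=\sD\Delta\sZ-2\Lambda\,\sZ_0(\mathbf 1)\nabla\sZ+\sqrt{2\sD\chi}\,\nabla\dot{\mathscr W}.
\end{equation}
\end{enumerate}
\end{theorem}

In iii), the only trace of the nonlinearity is a transport by the conserved mass $\sZ_0(\mathbf 1)$.

\section{Proof of the Second-Order Boltzmann-Gibbs Principle}
We start with some elementary facts. The Leibniz rule
\begin{equation}\label{eq:leib}
D_y(gg')=D_yg\cdot g'|_{y=1}+g|_{y=0}\cdot D_yg'
\end{equation}
gives $[fg]_k\le[f]_k[g]_k$ and $[fg]_{k,\omega}\le[f]_{k,\omega}[g]_k+[f]_k[g]_{k,\omega}$. Regularity is therefore preserved by products and exponentials. It is preserved by reciprocals of positive families bounded below, since $D_y(1/g)=-D_yg/(g|_{y=0}\,g|_{y=1})$. Freezing a site does not increase these norms. For shifts,
\[
[f_{\cdot+d}]_k=[f]_k,\qquad [f_{\cdot+d}]_{k,\omega}\le[f]_{k,\omega}+\omega(|d|)[f]_k .
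\]

By Assumption 1, changing one site changes $\nu(\eta)$ by a bounded factor. We call this \textit{finite energy}. It implies that freezing a site is bounded on $L^p(\nu)$, and that a given pattern on $n$ sites has probability at most $e^{-cn}$.

For $R\ge1$, the weight $\omega_R=1+(\omega-1)/\omega(R)$ is submultiplicative and comparable to $\omega$, and $\omega_R(R)\le2$. By concavity,
\begin{equation}\label{eq:weight}
\min(1,r/R)\le\omega(r)/\omega(R),\qquad \min(1,r/R)\,\omega_R(r)\le2\omega(r)/\omega(R).
\end{equation}

\subsection{Integration by Parts}
Define
\[
q_y=1-\eta_y,\qquad p_y=\eta_ye^{D_yH},\qquad w_y=p_y-q_y,\qquad \delta_yX=w_y\cdot X|_{y=0}.
\]
The families $q$, $p$, $w$ are regular. The change of variables that removes a particle at $y$ gives $E[p_yg]=E[q_y\,g|_{y=1}]$, the lattice form of the Georgii-Nguyen-Zessin identity. Together with $m-m|_{y=0}=\eta_yD_ym$, this yields
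\begin{equation}\label{eq:ibp}
E[\delta_y(X)U]=E[q_yXD_yU],\qquad \delta_y(Xm)=m\,\delta_yX-p_y\,X|_{y=0}\,D_ym .
\end{equation}

\begin{lemma}[Covariance Representation]\label{lem:rep}
For every function $g$,
\begin{equation}\label{eq:poinc}
\Var(g)\le C\sum_y\|D_yg\|_2^2,\qquad \|\bar g\|_8^2\le C\sum_y\|D_yg\|_\infty^2 .
\end{equation}
For every family $f$ there are families $X^d$, $d\in\T_N$, such that $X^d_x=q_{x+d}X^d_x$ and
\begin{equation}\label{eq:rep}
\bar f_x=\sum_d\delta_{x+d}X^d_x,\qquad\text{that is,}\qquad\Cov(f_x,U)=\sum_dE[X^d_xD_{x+d}U].
\end{equation}
For $0\le k\le3$ they satisfy
\begin{equation}\label{eq:Xbd}
\sum_d\big([X^d]_{k,\omega}+\omega(|d|)[X^d]_k\big)\le C[f]_{k+1,\omega},\qquad\sum_d[X^d]_k\le C[f]_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: the Poisson equation.} Let $B$ range over the intervals of $R$ sites, with $R$ to be fixed. Let $\mathcal K=R^{-1}\sum_B(\mathrm{Id}-E_B)$, and solve $\mathcal Ku_x=\bar f_x$. For $Y\ne\varnothing$ put $\alpha(Y)=\max_x\|D_{x+Y}u_x\|_\infty$, and define $\alpha_0(Y)$ in the same way from $f$. Write
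\[
E_Bu(\eta)=\sum_{\xi\in\{0,1\}^B}\pi_B(\xi|\eta)\,u(\xi\eta).
\]
The conditional probabilities $\pi_B$ form regular families, with bounds depending on $R$.

If $B$ meets $Y$, then $D_YE_Bu=0$, and at least $R$ intervals meet $Y$. Otherwise, \eqref{eq:leib} expands $D_YE_Bu$ into terms indexed by $Z\subset Y$, in which $D_Z$ falls on $\pi_B$ and $D_{Y\setminus Z}$ on $u$.
\begin{itemize}
\item The term $Z=\varnothing$ is at most $\|D_Yu\|_\infty$ in absolute value.
\item The term $Z=\{y\}$ is at most $\sum_{v\in B}K(v-y)\|D_vD_{Y\setminus y}u\|_\infty$, by Assumption 2.
\item A term with $\#Z\ge2$ is at most $\sum_\xi\|D_Z\pi_B(\xi|\cdot)\|_\infty\sum_{v\in B}\|D_vD_{Y\setminus Z}u\|_\infty$, because $\sum_\xi D_Z\pi_B(\xi|\cdot)=0$.
\end{itemize}
At most $\min(R,|v-y|)$ intervals contain $v$ but not $y$. Evaluate $D_Y\mathcal Ku$ at a configuration where $|D_Yu|$ is maximal. There the differences between $D_Yu$ and the terms $Z=\varnothing$ have the sign of $D_Yu$, and we obtain
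\begin{align*}
\alpha(Y)\le\alpha_0(Y)&+\sum_{y\in Y}\sum_{v\notin Y}K(v-y)\min\Big(1,\frac{|v-y|}R\Big)\alpha\big((Y\setminus y)\cup v\big)\\
&+\sum_{Z\subset Y,\,\#Z\ge2}\ \sum_{v\notin Y}\kappa(Z-v)\,\alpha\big((Y\setminus Z)\cup v\big),
\end{align*}
where $\sum_{\#Z\le4}\omega(Z)\kappa(Z)\le C_R$.

Multiply by $\omega_R(Y)$ and sum over $\#Y=k\le4$. By \eqref{eq:weight}, the first double sum contributes at most $Ck/\omega(R)$ times the left-hand side. Fix $R$ so that this factor is at most $\frac12$. The last sum involves only smaller sets. By induction on $k$,
\begin{equation}\label{eq:ubd}
\sum_{1\le\#Y\le k}\omega(Y)\alpha(Y)\le C[f]_{k,\omega},\qquad k\le4 .
\end{equation}
The same argument gives the bound without weights.

\textit{Step 2: proof of \eqref{eq:poinc}.} For a single function and $k=1$, Step 1 gives $\sum_y\|D_yu\|_\infty\le2\sum_y\|D_y\mathcal Ku\|_\infty$. Applied to eigenfunctions, this shows that the self-adjoint operator $\mathcal K$ has gap at least $\frac12$. Hence $\Var(g)\le2R^{-1}\sum_B\|g-E_Bg\|_2^2$, and finite energy gives the first inequality.

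Let $\sigma^2=\sum_y\|D_yg\|_\infty^2$. The first inequality, applied to $\bar g^n$, gives
\[
\|\bar g\|_{2n}^{2n}\le\|\bar g\|_n^{2n}+C\sigma^2\big\||\bar g|+\sigma\big\|_{2n-2}^{2n-2}.
\]
Taking $n=2,3,4$ in turn proves the second.

\textit{Step 3: the representation.} Order $B$ from left to right. Let $\eta^{B,y}$ be $\eta$ with the sites of $B$ from $y$ onwards emptied. The sum $\sum_{y\in B}\eta_yD_yU(\eta^{B,y})$ telescopes to $U(\eta)$ minus a function of the sites outside $B$. Therefore
\[
E[(u_x-E_Bu_x)U]=\sum_{y\in B}E[X_{x,B,y}D_yU],\qquad X_{x,B,y}(\zeta)=\sum_{\eta:\,\eta^{B,y}=\zeta}\eta_y\frac{\nu(\eta)}{\nu(\zeta)}(u_x-E_Bu_x)(\eta).
\]
Set $X^d_x=R^{-1}\sum_{B\ni x+d}X_{x,B,x+d}$. It vanishes unless $\eta_{x+d}=0$, and \eqref{eq:rep} holds.

Each $X_x^d$ is a bounded number of terms $g_{x+d}\,D_{x+v}u_x$, where $g$ is regular, $|v-d|<R$, and some sites are frozen. The product and shift bounds, together with \eqref{eq:ubd}, give \eqref{eq:Xbd}.
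\end{proof}

We record some consequences. By \eqref{eq:poinc} and Young's convolution inequality,
\begin{equation}\label{eq:linear}
\Big\|\sum_xG(x)\bar g_x\Big\|_8\le C[g]_1\|G\| .
\end{equation}
Take $U=e^{\sum_yt_y\eta_y}$ in \eqref{eq:rep}. For the tilted expectation $E_{\mathbf t}$ this gives $E_{\mathbf t}\bar f_x=\sum_d(e^{t_{x+d}}-1)E_{\mathbf t}X^d_x$. Differentiating at $\mathbf t=0$,
\begin{equation}\label{eq:dots}
\Cov(f_x,\eta_{x+d})=EX^d_x,\qquad \dot f_x=\sum_dEX^d_x,\qquad \ddot f_x=\dot f_x+2\sum_d\dot X^d_x .
\end{equation}
The same identity expresses a joint cumulant of $f_x$ and $n$ occupation variables through cumulants of the $X^d_x$ and fewer variables. By induction and \eqref{eq:Xbd}, for $n\le3$,
\begin{equation}\label{eq:cum}
\sum_{d_1,\dots,d_n}\omega(\{d_1,\dots,d_n\})\max_x|\cum(f_x,\eta_{x+d_1},\dots,\eta_{x+d_n})|\le C[f]_{n,\omega},
\end{equation}
and likewise without weights.

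\begin{lemma}[Projection]\label{lem:proj}
The matrix $\mathsf C=(\Cov(\eta_y,\eta_z))$ satisfies $\mathsf C\ge c$. For intervals $B$ of $L\ge L_0$ sites, $\sum_{y\in B}\chi_y\ge cL$. Moreover,
\[
\Pi f_x=Ef_x+\sum_da_x(d)\bar\eta_{x+d},\qquad\sum_d\omega(|d|)\max_x|a_x(d)|\le C[f]_{1,\omega}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ibp}, $\Cov(\sum G(y)\eta_y,\sum G(y)w_y)=\sum G(y)^2Eq_y\ge c\|G\|^2$. Cauchy-Schwarz and \eqref{eq:linear} then give $\mathsf C\ge c$. By \eqref{eq:cum}, $|\mathsf C(y,y+d)|\le\kappa(d)$ with $\sum_d\kappa(d)\omega(|d|)\le C$. Hence, using \eqref{eq:weight},
\[
\sum_{y\in B}\chi_y\ge cL-\sum_d\kappa(d)\min(|d|,L)\ge cL-CL/\omega(L).
\]

For the last claim we use Sj\"ostrand's proof of Wiener's lemma \cite{sjo95}. The vector $\mathbf a_x=a_x(\cdot-x)$ solves $\mathsf C\mathbf a_x=\Cov(f_x,\eta_\cdot)$. Let $\kappa_f(d)=\max_x|\Cov(f_x,\eta_{x+d})|$, $\psi_y(z)=(1-|z-y|/R)_+$ and $\alpha(v)=\max_x\|\psi_{x+v}\mathbf a_x\|$. We have
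\[
|\psi_y(z)-\psi_y(z+d)|\le\min(1,|d|/R)\sum_{i\in\{0,\pm R\}}\big(\psi_{y+i}(z)+\psi_{y+i}(z+d)\big).
\]
Commuting $\mathsf C$ with $\psi_{x+v}$ therefore gives
\[
c\,\alpha(v)\le\sum_{|d-v|\le R}\kappa_f(d)+\sum_d\kappa(d)\min(1,|d|/R)\sum_{i\in\{0,\pm R\}}\big(\alpha(v+i)+\alpha(v+d+i)\big).
\]
Multiply by $\omega_R(|v|)$ and sum over $v$. By \eqref{eq:weight}, the last term is absorbed once $R$ is large. The claim follows from \eqref{eq:cum} and $|a_x(v)|\le\alpha(v)$.
\end{proof}

\subsection{Products of Averages}
An \textit{$L$-average} is a family $m_x=\sum_{|v|\le CL}c_x(v)\bar g_{x+v}$ with deterministic $|c_x(v)|\le C/L$, where $g$ is one of $\eta,q,w$. A shift by $O(L)$ of an $L$-average is again one. Only boundedly many such shifts will be composed. From the definition and \eqref{eq:linear},
\begin{equation}\label{eq:avg}
[m]_2\le C,\qquad\|m_x\|_8\le CL^{-1/2},\qquad[(D_{x+d}m_x)_x]_1\le C/L\quad\text{for each }d.
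\end{equation}
Given $G$, let $\Gamma_v^2=\sum_{|x-v|\le CL}G(x)^2$, so that $\|\Gamma\|^2\le CL\|G\|^2$.

\begin{lemma}\label{lem:var}
If $m,m'$ are $L$-averages and $[g]_1\le1$, then
\[
\Var\Big(\sum_xG(x)\bar g_xm_x\Big)\le\frac{C\|G\|^2}{L},\qquad\Var\Big(\sum_xG(x)\bar g_xm_xm_x'\Big)\le\frac{C\|G\|^2}{L^2}.
\]
The first bound also holds with $m'$ in place of $\bar g$.
\end{lemma}

\begin{proof}
Below, $\kappa$ denotes sequences with $\ell^1$ norm at most $C$. Let $F_1$ and $F_2$ be the two sums. Apply \eqref{eq:leib} to $F_1$, expand $D_zm_x$, and use \eqref{eq:linear} and \eqref{eq:avg}. This gives
\[
\|D_zF_1\|_2\le CL^{-1/2}(\kappa*|G|)(z)+\sum_v\kappa(z-v)\Big\|\sum_xG(x)c_x(v-x)\bar g_x\Big\|_2 ,
\]
and the last norm is at most $C\Gamma_v/L$. The first bound follows from \eqref{eq:poinc}. The version with $m'$ follows by expanding $m'$ and using the triangle inequality.

By \eqref{eq:rep} and \eqref{eq:avg}, $|E\bar g_xm'_x|\le C/L$. Combined with the first bound, this gives
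\[
\Big\|\sum_xG(x)c_x(v-x)\bar g_xm'_x\Big\|_2\le CL^{-3/2}\Gamma_v .
\]
Now write
\[
D_z(\bar gmm')=D_zg\cdot(mm')|_{z=1}+(\bar gm')|_{z=0}D_zm+(\bar gm)|_{z=0}D_zm'+\bar g|_{z=0}D_zm\,D_zm'.
\]
The first and last terms contribute $CL^{-1}(\kappa*|G|)(z)$ to $\|D_zF_2\|_2$. The two middle terms contribute $CL^{-3/2}(\kappa*\Gamma)(z)$. We conclude by \eqref{eq:poinc}.
\end{proof}

Put $\epsilon_L=L^{-1}+L^{-1/2}\omega(L)^{-1}$, and define a seminorm on families by
\[
\cN(g)=\sup_{\|G\|\le1}\ \sup_{U\neq0}\frac{|\Cov(\sum_xG(x)g_x,U)|}{\sqrt{L\,\mathscr E(U)}+\epsilon_L\|U\|_2}.
\]
It is invariant under shifts. Multiplying $g_x$ by deterministic numbers $c_x$ increases it by at most the factor $\max|c_x|$. By \eqref{eq:linear} and Lemma \ref{lem:var},
\begin{equation}\label{eq:N}
\begin{gathered}
\cN(g)\le CL[g]_1,\qquad\cN(\bar gm)\le C\omega(L)[g]_1,\\
\cN(mm')\le C\omega(L),\qquad\cN(\bar gmm')\le C[g]_1 .
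\end{gathered}
\end{equation}

\subsection{Exchange Estimate}
If $y$ is a hole of $\eta$, let $y^+$ be the next hole to its right on the torus. Let $\eta+\mathbf e_y$ denote $\eta$ with a particle added at $y$, and set
\[
\gamma_y=q_y\{U(\eta+\mathbf e_y)-U(\eta+\mathbf e_{y^+})\}.
\]
For two holes $x$ and $z$, the difference $D_xU-D_zU$ telescopes to $\sum_y\mathfrak s_{x,z}(y)\gamma_y$. Here $\mathfrak s_{x,z}(y)=\pm1$, according to orientation, if the bond $\{y,y+1\}$ lies on a fixed shortest arc from $x$ to $z$, and $\mathfrak s_{x,z}(y)=0$ otherwise.

\begin{lemma}[Path Lemma]\label{lem:path}
$\sum_y\|\gamma_y\|_{4/3}^2\le C\mathscr E(U)$.
\end{lemma}

\begin{proof}
For $1\le n<N$, the event $A_n=\{\eta_y=0,\ y^+=y+n\}$ has probability at most $e^{-cn}$. On it, $\gamma_y=\sum_{i=0}^{n-1}\nabla_{y+i}U(\xi_i)$, where $\xi_i=\eta+\mathbf e_y+\mathbf e_{y+n}-\mathbf e_{y+i}$. The map $\eta\mapsto\xi_i$ is injective on $A_n$ and changes at most three sites. By H\"older's inequality and finite energy,
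\[
\|\gamma_y\|_{4/3}\le C\sum_ne^{-cn/12}\sum_{i<n}\|\nabla_{y+i}U\|_{3/2}.
\]
Young's convolution inequality finishes the proof.
\end{proof}

Let $I\subset[-CL,CL]$ be an interval of $L$ sites, and define
\[
Q_x=\sum_{z\in x+I}Eq_z\asymp L,\qquad W_x=\frac1{Q_x}\sum_{z\in x+I}w_z,\qquad M_x=\frac1{Q_x}\sum_{z\in x+I}\bar q_z .
\]
Both $W$ and $M$ are $L$-averages.

\begin{lemma}[Exchange Estimate]\label{lem:exch}
Let $|d|\le L$, let $X$ be a family with $X_x=q_{x+d}X_x$, and put $\xi_x=\delta_{x+d}X_x$. Assume either that $m$ is an $L$-average, or that $m\equiv1$ and $EX_x=0$ for all $x$. Then
\[
\cN\big(\xi(1+M)m-XWm\big)\le C[X]_2 .
\]
\end{lemma}

\begin{proof}
After a shift we may take $d=0$, and we normalise $[X]_2=1$. Let
\[
T_x=\delta_x\big(X_xm_x(1+M_x)\big)-\frac1{Q_x}\sum_{z\in x+I}\delta_z(X_xm_x).
\]
By the product rule in \eqref{eq:ibp}, $T_x$ differs from $\xi_x(1+M_x)m_x-X_xW_xm_x$ by
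\[
-p_x\,X_x|_{x=0}\,D_x\big(m_x(1+M_x)\big)+\frac1{Q_x}\sum_{z\in x+I}p_zD_z(X_xm_x).
\]
The first family has $[\cdot]_1\le C/L$ by \eqref{eq:avg}. The second has $[\cdot]_1\le CL^{-1}[Xm]_2\le C/L$. By \eqref{eq:N}, it remains to bound $\cN(T)$.

Since $1+M_x=Q_x^{-1}\sum_{z\in x+I}q_z$, the first identity in \eqref{eq:ibp} gives
\[
\sum_xG(x)E[T_xU]=\sum_x\frac{G(x)}{Q_x}\sum_{z\in x+I}E\big[X_xm_xq_xq_z(D_xU-D_zU)\big]=\sum_yE[\gamma_yA_y],
\]
where
\[
A_y=\sum_xG(x)X_xm_x\psi_{x,y},\qquad\psi_{x,y}=\frac1{Q_x}\sum_{z\in x+I}\mathfrak s_{x,z}(y)q_z .
\]
The variable $\psi_{x,y}$ is bounded and vanishes for $|x-y|>CL$. By \eqref{eq:linear}, $\|\bar\psi_{x,y}\|_4\le CL^{-1/2}$.

If $m$ is an $L$-average, then $\|A_y\|_4\le CL^{-1/2}\sum_{|x-y|\le CL}|G(x)|\le C\Gamma_y$. If $m\equiv1$, the same computation bounds the part of $A_y$ containing $\bar\psi_{x,y}$. The part containing $E\psi_{x,y}$ has norm at most $C\Gamma_y$ by \eqref{eq:linear}, because $X$ is centred.

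In both cases $\sum_y\|A_y\|_4^2\le CL\|G\|^2$. H\"older's inequality and Lemma \ref{lem:path} give $\cN(T)\le C$.
\end{proof}

\begin{lemma}[First-Order Replacement]\label{lem:first}
For every family $g$ and every $L$-average $m$,
\[
\cN\big((\bar g-\dot g\,W)m\big)\le C[g]_{3,\omega}.
\]
\end{lemma}

\begin{proof}
Let $X^d$ represent $g$ as in Lemma \ref{lem:rep}, and put $\xi^d_x=\delta_{x+d}X^d_x$. By \eqref{eq:dots}, $\bar g-\dot gW=\sum_d(\xi^d-(EX^d)W)$. For $|d|\le L$, write
\[
\big(\xi^d-(EX^d)W\big)m=\big\{\xi^d(1+M)m-X^dWm\big\}-\xi^dMm+\bar X^dWm .
\]
Since $\xi^d$ is centred, Lemma \ref{lem:exch} and the last bound in \eqref{eq:N} show that this has seminorm at most $C[X^d]_2$. For $|d|>L$, the two quadratic bounds in \eqref{eq:N} give $C\omega(L)[X^d]_1\le C\omega(|d|)[X^d]_1$. Sum over $d$ using \eqref{eq:Xbd}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bg}}
By Lemma \ref{lem:proj} we may assume that $f=f^\perp$ and $[f]_{4,\omega}=1$. Take $I=\{1,\dots,L\}$.

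\textit{Step 1: two replacements.} Let $X^d$ represent $f$, and put $\xi^d_x=\delta_{x+d}X^d_x$. By \eqref{eq:dots}, $EX^d_x=0$ and $\frac12\ddot f=\sum_d\dot X^d$. By \eqref{eq:ibp}, $\dot\xi^d_x=EX^d_x=0$. Set
\[
\varkappa_d=[X^d]_{3,\omega}+\omega(|d|)[X^d]_3,\qquad\text{so that}\qquad\sum_d\varkappa_d\le C .
\]
The families $X^d$ and $\xi^d$, and their shifts by $-d$, have $[\cdot]_{3,\omega}\le C\varkappa_d$.

For $|d|\le L$, write
\[
\xi^d-\dot X^dW^2=\big\{\xi^d(1+M)-X^dW\big\}-\xi^dM+(X^d-\dot X^dW)W .
\]
Apply Lemma \ref{lem:exch} with $m\equiv1$ to the first term and Lemma \ref{lem:first} to the other two. This gives
\begin{equation}\label{eq:onestep}
\cN(\xi^d-\dot X^dW^2)\le C\varkappa_d .
\end{equation}

For $|d|>L$, apply the same argument to the families indexed by $x+d$. It gives \eqref{eq:onestep} with $W_{x+d}^2$ in place of $W_x^2$. By \eqref{eq:N}, changing back to $W_x^2$ costs at most
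\[
C\omega(L)\max_x|\dot X^d_x|\le C\omega(|d|)[X^d]_1\le C\varkappa_d .
\]
So \eqref{eq:onestep} holds for all $d$. Summing, $\cN(f-\frac12\ddot fW^2)\le C$.

\textit{Step 2: back to the density.} Let $m$ be an $L$-average and $|v|\le L$. Lemma \ref{lem:first} for $g=\eta$, with the interval $I-v$ and then a shift by $v$, gives
\[
\cN\big((\bar\eta_{\cdot+v}-\chi_{\cdot+v}W)m\big)\le C .
\]
Sum over $v=1,\dots,L$ and divide by $\sum_v\chi_{x+v}\ge cL$. We get $\cN((\vec\lambda^L-W)m)\le C$, and the same holds for $\cev\lambda^L$. Since $\vec\lambda^L$ and $\cev\lambda^L$ are $L$-averages, two applications give $\cN(\mathcal Q^L-W^2)\le C$. As $|\ddot f_x|\le C$, we conclude that
\begin{equation}\label{eq:static}
\cN\big(f-\tfrac12\ddot f\mathcal Q^L\big)\le C .
\end{equation}

\textit{Step 3: time integration.} Let $F_\tau$ be the centred sum over $x$ in \eqref{eq:bg}, and let $\varsigma=\epsilon_L^2/L\ge N^{-3}$. By \eqref{eq:static} and Assumption 3,
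\[
E[F_\tau U]^2\le CL\|G_\tau\|^2\big(\mathscr D(U)+\varsigma\|U\|_2^2\big).
\]
Let $\mathcal S$ be the symmetric part of $\mathcal L^N$, and take $U=U_\tau=(\varsigma-\mathcal S)^{-1}F_\tau$. Then
\[
F_\tau=-\mathcal SU_\tau+\varsigma U_\tau,\qquad\mathscr D(U_\tau)\le CL\|G_\tau\|^2,\qquad\|\varsigma U_\tau\|_2^2\le C\epsilon_L^2\|G_\tau\|^2 .
\]
The Kipnis-Varadhan inequality (\cite[Lemma 2.4]{klo12}, and \cite{clo01} for time-dependent functions) states that
\[
\EE\Big[\Big(\int_0^t\mathcal SU_\tau(\eta_{\tau N^a})\,d\tau\Big)^2\Big]\le CN^{-a}\int_0^t\mathscr D(U_\tau)\,d\tau .
\]
For $\varsigma U_\tau$ we use Cauchy-Schwarz and stationarity. Together these give \eqref{eq:bg}. \qed

\section{Equilibrium Fluctuations}
In this section the dynamics is \eqref{eq:gen}, and constants may also depend on its rates. We work mode by mode, so that the linear part of the current can be removed exactly.

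\subsection{Properties of the Invariant Measure}
Write $\theta=2\pi n/N$ and $\hat g(n)=N^{-1/2}\sum_xe^{-i\theta x}\bar g_x$. For a regular family of translates, Lemma \ref{lem:proj} gives
\[
\hat g(n)=a_g(n)\hat\eta(n)+\hat g^\perp(n),\qquad a_g(n)=\sum_da(d)e^{i\theta d}=\frac{E[\hat g(n)\hat\eta(-n)]}{S_N(n)} .
\]
Here $a_g(0)=\varphi_g'(\rho_N)$. By \eqref{eq:weight} and \eqref{eq:cum}, for fixed $n$,
\begin{equation}\label{eq:amod}
|a_g(n)-a_g(0)|+|S_N(n)-\chi_N|\le C_n/\omega(N).
\end{equation}

\begin{lemma}\label{lem:clt}
Under $\nu$, any finitely many of the $\hat\eta(n)$ converge jointly to the Fourier coefficients of a white noise of variance $\chi$.
\end{lemma}

\begin{proof}
The covariances converge by \eqref{eq:amod}. Let $F=\sum_xG(x)\bar\eta_x$ with $|G|\le CN^{-1/2}$, and let $X^d$ represent $\eta$. By \eqref{eq:rep},
\[
E[Fe^{iuF}]=iuE[Te^{iuF}]+O(u^2N^{-1/2}),\qquad T=\sum_{x,d}G(x)G(x+d)X^d_x .
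\]
We have $ET=\Var F$ by \eqref{eq:dots}, and $\|\bar T\|_2\le CN^{-1/2}$ by \eqref{eq:linear}. Thus the characteristic function $\psi$ of $F$ satisfies $\psi'(u)=-u\Var(F)\psi(u)+o(1)$, locally uniformly.
\end{proof}

\subsection{Dynkin's Martingales}
The current across $\{x,x+1\}$ is $\frac12(h_x-h_{x+1})+b_NN^{-1/2}j_x$. Hence
\[
N^2\mathcal L^N\hat\eta(n)=-N^2(1-\cos\theta)\hat h(n)+b_NN^{3/2}(e^{-i\theta}-1)\hat j(n).
\]
The two terms come from the symmetric and antisymmetric parts of the generator. Pairing with $\hat\eta(-n)$ therefore gives
\begin{equation}\label{eq:disp}
(1-\cos\theta)a_h(n)S_N(n)=(1-\cos\theta)Ej_0,\qquad\varpi_N(n)=ib_NN^{3/2}(e^{-i\theta}-1)a_j(n).
\end{equation}

Let $\Theta_N$ be real and odd, with $\Theta_N(n)-\varpi_N(n)\to\mathfrak a(n)$ for each $n$. Let $\sZ^N_t$ have Fourier coefficients $\sZ^N_t(n)=e^{i\Theta_N(n)t}\hat\eta_{tN^2}(n)$. For $\Theta_N(n)=2\pi nv_N$ this is $\sY^N_t$. By Dynkin's formula,
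\begin{equation}\label{eq:dynkin}
\begin{split}
\sZ^N_t(n)=\sZ^N_0(n)&+c_N(n)\int_0^t\sZ^N_\tau(n)\,d\tau+b_NN(e^{-i\theta}-1)\,\sB^{N}_t(j,n)\\
&-N^{3/2}(1-\cos\theta)\,\sB^N_t(h,n)+\mathscr M^N_t(n).
\end{split}
\end{equation}
Here $\mathscr M^N(n)$ is a martingale, $c_N(n)\to-\sD(2\pi n)^2+i\mathfrak a(n)$ by \eqref{eq:disp}, and
\[
\sB^N_t(g,n)=\int_0^te^{i\Theta_N(n)\tau}\sum_xe^{-i\theta x}g_x^\perp(\eta_{\tau N^2})\,d\tau .
\]

The martingales have jumps of size $O(N^{-1/2})$. By \eqref{eq:linear}, the bracket of $\mathscr M^N(n)$ with $\mathscr M^N(n')$ converges in $L^2$ to $2\sD\chi(2\pi n)^2t\,\mathbf 1_{n'=-n}$. By \cite[Theorem VIII.3.11]{js03}, they converge to the Fourier coefficients of $\sqrt{2\sD\chi}\,\nabla\mathscr W$.

Consider an increment of $\sB^N(g,n)$ over a time $t\le\frac14$. By Theorem \ref{thm:bg} and Lemma \ref{lem:var}, its second moment is at most $C(tL/N+t^2N/L)$ for $L_0\le L\le N/2$. By \eqref{eq:linear} it is also at most $Ct^2N$. Use the first bound with $L=\lfloor N\sqrt t\rfloor$ if this is at least $L_0$, and the second otherwise. In both cases we get $Ct^{3/2}$, uniformly in $n$ and $N$.

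Kolmogorov's criterion shows that each mode is tight, with continuous limits, and that the term in $h$ vanishes. Taking $\Theta_N=\varpi_N$ in \eqref{eq:dynkin} also gives $\EE\sup_{t\le T}|\hat\eta_{tN^2}(n)|^2\le C_T(1+|n|)^4$. So $\sZ^N$ is tight in the space of $\mathfrak D'(\T)$-valued paths.

\subsection{Characterisation of the Limit Point}
\begin{proposition}\label{prop:limit}
Let Assumptions 1, 2, 3 and \eqref{eq:coef} hold.
\begin{enumerate}[i)]
\item If $\Theta_N(n)=2\pi nv_N$ and $\mathfrak a(n)=O(n^2)$, then $\sZ^N$ converges to the stationary energy solution of \eqref{eq:sbe}.
\item If $\Theta_N=\varpi_N$, and $|\varpi_N(n)-\varpi_N(k)-\varpi_N(n-k)|\to\infty$ whenever $n$, $k$ and $n-k$ are nonzero, then $\sZ^N$ converges to the solution of \eqref{eq:lin}.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n\ne0$, $L=\lfloor\eps N\rfloor$ and $\iota(k)=L^{-1}\sum_{v=1}^Le^{2\pi ikv/N}$. Apply Theorem \ref{thm:bg} and expand $(\vec\eta^L_x)^2$ in Fourier series. Up to an error of second moment at most $C\eps t+o(1)$, the term $\sB^N_t(j,n)$ equals
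\begin{equation}\label{eq:triad}
\frac{\varphi_N''(\rho_N)}2\sum_{-N/2<k\le N/2}\iota(k)\iota(n-k)\int_0^te^{i(\Theta_N(n)-\Theta_N(k)-\Theta_N(n-k))\tau}\sZ^N_\tau(k)\sZ^N_\tau(n-k)\,d\tau .
\end{equation}
We have $|\iota(k)|\le C/(1+\eps|k|)$, and the modes are bounded in $L^4$ by \eqref{eq:linear}. For fixed $\eps$, the series therefore converges in $L^2$ uniformly in $N$. We may pass to the limit term by term along a convergent subsequence.

In case i) the phases cancel. Letting $N\to\infty$ and then $\eps\to0$ in \eqref{eq:dynkin} gives item iii) of Definition \ref{def:es}. The martingale property passes to the limit by the uniform $L^2$ bounds. Item i) is Lemma \ref{lem:clt}. For item ii), apply Theorem \ref{thm:bg} to $j$ with $G_\tau(x)=\nabla\phi(x/N-v_N\tau)$ at the two scales $\eps N$ and $\delta N$, and subtract. This proves it for trigonometric polynomials $\phi$, and density gives the rest. Item iv) is the same computation for the adjoint dynamics, which changes the signs of $b_N$, $v_N$ and $\varpi_N$. Proposition \ref{prop:uniq} identifies the limit.

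In case ii), the terms with $k\notin\{0,n\}$ vanish by the Riemann-Lebesgue lemma, since the modes have continuous limits. The mode $\sZ^N(0)$ is conserved. As $\eps\to0$, the two remaining terms of \eqref{eq:triad} give $\varphi''\sZ_0(0)\int_0^t\sZ_\tau(n)d\tau$. The limit martingale has deterministic bracket in the joint filtration, so it is a Brownian motion independent of $\sZ_0$. Thus the limit solves \eqref{eq:lin}, which is linear given $\sZ_0(0)$ and has a unique solution.
\end{proof}

The first assertion of Theorem \ref{thm:sbe} follows. Indeed, \eqref{eq:amod} and \eqref{eq:disp} give $2\pi nv_N-\varpi_N(n)=O(\sqrt N/\omega(N))+o(1)\to0$.

We next check \eqref{eq:coef} for our two models, both of which satisfy Assumption 2 by Proposition \ref{prop:mix}. Let $g$ be local and $B=[-n,n]$. Summing Assumption 2 over $y\notin B$ shows that the oscillation of $E_Bg$ is at most $C_g/\omega(n)$. The value of $E_Bg$ for the empty boundary condition converges as $N\to\infty$. Hence $Eg$ converges. The function $j_0$ converges uniformly, and the cumulant sums in \eqref{eq:cum} have uniformly small tails. So $\rho_N$, $Ej_0$ and their first two derivatives in $\mu$ converge. The bounds are locally uniform in $\mu$, so the limits of the derivatives are the derivatives of the limits. Finite energy gives $\sD>0$.

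\subsection{The KLS Model}\label{sec:kls}
Take $\omega(r)=1+r$. Direct computation, as in \cite{grs25}, verifies \eqref{eq:grad} with
\[
h_0=\eta_{-1}\eta_0+\eta_0\eta_1-\eta_{-1}\eta_1+\epsilon_N(\eta_{-1}\eta_0+\eta_0\eta_1+\eta_{-1}\eta_1-2\eta_{-1}\eta_0\eta_1).
\]
Only Assumption 3 remains. We have $\mathscr D(U)\ge c\sum_y\mathscr D_y$, where $\mathscr D_y=E[\mathbf 1\{\eta_{y-1}+\eta_{y+2}\ge1\}(\nabla_yU)^2]$.

Given $x$, let $n\in[2,N-2]$ be minimal with $\eta_{x+n}=\eta_{x+n+1}=1$. Each value of $n$ has probability at most $Ce^{-cn}$, and there is no such $n$ with probability at most $Ce^{-cN}$. As in \cite{bgs16}, use the allowed moves $u11\to1u1\to11u$, $u\in\{0,1\}$, to bring this pair to $x+2,x+3$. Then exchange $x$ and $x+1$, and bring the pair back.

For fixed $n$, each intermediate configuration is a fixed permutation of the coordinates of $\eta$. Up to boundedly many sites, it is obtained by cutting out the pair and inserting it elsewhere, so $H$ changes by a bounded amount. Each bond is used boundedly often. By H\"older's inequality,
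\[
\|\nabla_xU\|_{3/2}\le C\sum_ne^{-cn}\sum_{i=0}^{n}\mathscr D_{x+i}^{1/2}+Ce^{-cN}\|U\|_2 .
\]
Squaring and summing over $x$ gives Assumption 3 and completes the proof of Theorem \ref{thm:sbe}. \qed

\subsection{The Dyson Lattice Gas}
Take $\omega(r)=(1+r)^\vartheta$ with $0<\vartheta<\min(1,s-1)$, and with $\vartheta>\frac12$ if $s>\frac32$. The families $D_xH$ and $\mathfrak h$ are regular, because $\sum_{i,i'}(i+i')^{\vartheta-s-1}<\infty$. Assumption 3 holds because the rates are elliptic.

Let $\eta\setminus x\in\Omega_{N-1}$ be $\eta$ with the site $x$ deleted. Deleting a hole shortens by one the distances measured across it. Writing $Z_N$ for the partition function, we get
\begin{equation}\label{eq:del}
\nu_N(\eta)\mathfrak h_x(\eta)=z_N(1-\eta_x)\,\nu_{N-1}(\eta\setminus x),\qquad z_N=Z_{N-1}/Z_N=E\mathfrak h_0 .
\end{equation}
Deleting a hole before or after a jump gives the same configuration, which is the first relation in \eqref{eq:grad}. Deleting either of two adjacent holes also gives the same configuration, so $r_x-l_x=\mathfrak h_{x+1}-\mathfrak h_x$. Thus \eqref{eq:grad} holds with $h=-\mathfrak h$.

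By \eqref{eq:del}, $Ej_0=z_N\rho_{N-1}$. The sequence $z_N=E\mathfrak h_0$ converges, and its limit must be $e^{-P}$, where $P=\lim N^{-1}\log Z_N$. This identifies the coefficients. Part i) of Theorem \ref{thm:dyson} now follows from Theorem \ref{thm:sbe}.

For $s\le\frac32$ we need the following expansion, proved in Appendix \ref{app:S}.

\begin{lemma}\label{lem:S}
If $1<s<2$, then for fixed $n$,
\[
S_N(n)=\chi_N-\chi^2\beta\,\mathfrak m(n)N^{1-s}+o(N^{1-s}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dyson} ii) and iii)]
Fix $n\ne0$. Use \eqref{eq:del} to delete the hole at site $1$. Label the sites of $\T_{N-1}$ by integers $|y|\le N/2$, and let $\tilde y=y+\mathbf 1_{y\ge1}$. Then $\tilde y$ runs over $\T_N\setminus\{1\}$, and
\[
\sum_{y\in\T_N}e^{i\theta y}E[r_0\eta_y]=z_N\sum_ye^{i\theta\tilde y}E_{\nu_{N-1}}[\eta_0\eta_y]=z_N\big(S_{N-1}(n)-\rho_{N-1}^2\big)+O(N^{-1}).
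\]
In the last step we used that covariances are summable and that $e^{i\theta\tilde y}=e^{2\pi iny/(N-1)}+O(N^{-1})$.

Since $j-r$ is a discrete gradient, $a_j(n)=a_r(n)+O(N^{-1})$. Lemma \ref{lem:S}, applied for $N$ and $N-1$, gives
\[
a_j(n)=\frac{z_N(\chi_{N-1}-\rho_{N-1}^2)}{\chi_N}-\beta\rho^2e^{-P}\mathfrak m(n)N^{1-s}+o(N^{1-s}).
\]
Let $v_N^*$ be $b\sqrt N$ times the first term on the right. By \eqref{eq:disp},
\begin{equation}\label{eq:varpi}
2\pi nv_N^*-\varpi_N(n)=2\pi b\beta\rho^2e^{-P}\,n\,\mathfrak m(n)\,N^{3/2-s}(1+o(1)).
\end{equation}
For $s=\frac32$, Proposition \ref{prop:limit} i) with $v_N=v_N^*$ proves ii).

Let $s<\frac32$. For $n>0$, the function $\mathfrak m(n)=2n^{s-1}\int_0^{n/2}u^{-s}(1-\cos2\pi u)\,du$ is strictly increasing. Hence $n\mathfrak m(n)$ is odd and strictly superadditive on the positive integers. By \eqref{eq:varpi}, the hypothesis of Proposition \ref{prop:limit} ii) holds, which gives the convergence in iii).

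Finally, $|\varpi_N(2)-2\varpi_N(1)|\to\infty$. So for any $v_N$, there is $n\in\{1,2\}$ such that $2\pi nv_N-\varpi_N(n)$ diverges along a subsequence. The $n$-th mode of $\sY^N$ is then a phase of diverging frequency times a process whose limit is continuous and nonzero at time $0$. It is not tight.
\end{proof}

\appendix
\section{On the Invariant Measures}
\subsection{Proof of Proposition \ref{prop:mix}}
i) Let $R$ bound the range. Couple the two conditional laws on $B$ by revealing, for $k=0,1,\dots$, the sites at distance in $(kR,(k+1)R]$ from $y$, with an optimal coupling at each step. By finite energy, the two copies agree on these sites with conditional probability at least $c$. From then on they can be taken equal. Hence $K(d)=Ce^{-c|d|}$ works.

ii) Let $\kappa(d)=\frac14\max_x\|D_{x+d}D_xH\|_\infty$. Dobrushin's comparison theorem \cite[Theorem 8.20]{geo11} gives Assumption 2 with $K=\sum_{n\ge1}\kappa^{*n}$. Its weighted sum is bounded because $\omega$ is subadditive.

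iii) In the variables $\sigma=2\eta-1$ the measure is a ferromagnetic Ising model with couplings $J/4$. Let $\Psi(d)=\langle\sigma_0\sigma_d\rangle$ be the two-point function of the zero-field model on $\T_N$. A monotone coupling gives
\[
|D_yE_Bg|\le\sum_{z\in B}\|D_zg\|_\infty D_yE_B\eta_z .
\]
Under the conditional law on $B\cup\{y\}$, we have $D_yE_B\eta_z=\Cov(\eta_y,\eta_z)/\Var(\eta_y)$. Ding, Song and Sun \cite[Corollary 1.3]{dss23} proved that, for a finite ferromagnet in arbitrary fields, $\Cov(\sigma_y,\sigma_z)$ is at most the zero-field two-point function. With Griffiths' inequality and finite energy, this allows us to take $K=C\Psi$.

Let $A=[-R,R]$. For $d\notin A$, the Simon-Lieb inequality \cite{lieb80,dct16} gives $\Psi(d)\le(\kappa*\Psi)(d)$, where
\[
\kappa(v)=\tfrac14\mathbf 1_{v\notin A}\sum_{y\in A}\langle\sigma_0\sigma_y\rangle_A\,J(|v-y|)
\]
and $\langle\cdot\rangle_A$ is the free zero-field state on $A$. The susceptibility on $\Z$ is finite, so dominated convergence gives $\sum_v\kappa(v)\le\frac12$ for a fixed large $R$ and all large $N$. Thus $\Psi\le\sum_{n\ge0}\kappa^{*n}*\mathbf 1_A$. Since $|d_1+\dots+d_n|^\vartheta\le n^2\sum_i|d_i|^\vartheta$ for $0<\vartheta\le2$, we obtain
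\begin{equation}\label{eq:Psi}
\sum_d(1+|d|)^\vartheta\Psi(d)\le C\Big(1+\sum_{r\le N/2}r^\vartheta J(r)\Big),\qquad0<\vartheta\le2 .
\end{equation}
The right-hand side is bounded for $\vartheta<s-1$. \qed

\subsection{Proof of Lemma \ref{lem:S}}\label{app:S}
Let $J^>(r)=J(r)\mathbf 1_{r>\sqrt N}$ and $\hat J^>(n)=\sum_dJ^>(|d|)\cos\theta d$. For $u\in[0,1]$ define
\[
V=\tfrac12\sum_{x,y}J^>(|x-y|)(\eta_x-\rho_N)(\eta_y-\rho_N),\qquad\nu^u\propto e^{-(1-u)V}\nu .
\]
Proposition \ref{prop:mix} iii), and hence \eqref{eq:cum}, applies to $\nu^u$ uniformly in $u$. Let $\rho^u$ and $S^u$ be the density and structure factor of $\nu^u$.

Differentiating a cumulant in $u$ adds $V$ to its arguments. Since $\max J^>\le CN^{-s/2}$, \eqref{eq:cum} gives
\[
|\partial_u\rho^u|\le CN^{-s/2}+C|\rho^u-\rho_N|.
\]
As $\rho^1=\rho_N$, Gronwall's lemma gives $\rho^u-\rho_N=O(N^{-s/2})$.

Next, with centring under $\nu^u$,
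\[
\cum(\eta_0,\eta_z,\bar\eta_x\bar\eta_y)=\cum(\eta_0,\eta_z,\eta_x,\eta_y)+\Cov(\eta_0,\eta_x)\Cov(\eta_z,\eta_y)+\Cov(\eta_0,\eta_y)\Cov(\eta_z,\eta_x).
\]
Using \eqref{eq:cum} again, we find $\partial_uS^u(n)=\hat J^>(n)S^u(n)^2+O(N^{-s/2})$. Since $S^u\ge c$,
\[
\frac1{S_N(n)}=\frac1{S^0(n)}-\hat J^>(n)+O(N^{-s/2}).
\]

The couplings of $\nu^0$ have range $\sqrt N$. By \eqref{eq:Psi} with $\vartheta=2$, we get $|S^0(n)-S^0(0)|\le C_nN^{-2+(3-s)/2}$. Both errors are $o(N^{1-s})$ because $s<2$. Finally, by Riemann sums, $\hat J^>(0)-\hat J^>(n)=\beta\mathfrak m(n)N^{1-s}+o(N^{1-s})$. Subtracting the cases $n$ and $0$ proves the lemma. \qed

\section{Uniqueness of Energy Solutions}\label{app:uniq}
We prove Proposition \ref{prop:uniq} by the generator method of \cite{gp20,gpp24}. Work in $L^2$ of the white noise. Let $\mathcal C$ be the polynomials in finitely many Fourier modes, and $\mathcal L_0$ the generator of \eqref{eq:sbe} for $\mathfrak A=0$ and $\Lambda=0$. Let $\mathcal H_{\pm1}$ be the spaces with norms $\|(1-\mathcal L_0)^{\pm1/2}F\|$.

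On $\mathcal C$, the generator of \eqref{eq:sbe} is $\mathcal L=\mathcal L_0+\mathcal A+\mathcal G$. The operator $\mathcal A$ comes from $\mathfrak A$. It is antisymmetric, preserves each chaos, and is bounded from $\mathcal H_1$ to $\mathcal H_{-1}$ because $\mathfrak a(n)=O(n^2)$. The term $\mathcal GF$ is the limit in $\mathcal H_{-1}$ of its mollified versions $\mathcal G^\eps F$.

By \cite[Lemmas 2.4 and 2.8]{gp20}, $\mathcal G=\mathcal G_+-\mathcal G_+^*$, where $\mathcal G_+$ maps the $k$-th chaos of $\mathcal H_1$ into the $(k+1)$-th chaos of $\mathcal H_{-1}$ with norm at most $C(k+1)$. That reference takes mean-zero noise. The zero mode adds a multiple of $\sY(\mathbf 1)$ times the generator of translations. This term has the same form and bound, since multiplication by $\sY(\mathbf 1)$ has norm $O(\sqrt{k+1})$ on the $k$-th chaos.

\textit{The range $(\lambda-\mathcal L)\mathcal C$ is dense in $\mathcal H_{-1}$ for $\lambda>0$.} Suppose that $u=\sum_ku_k\in\mathcal H_1$ annihilates it. By continuity we may test with $\sum_k(1-k/M)_+u_k$. Antisymmetry gives
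\[
\sum_k(1-k/M)_+\langle u_k,(\lambda-\mathcal L_0)u_k\rangle\le C\sum_{k<M}\frac{k+1}M\|u_k\|_{\mathcal H_1}\|u_{k+1}\|_{\mathcal H_1}.
\]
The right-hand side tends to zero as $M\to\infty$, so $u=0$.

\textit{The martingale problem.} Let $\sY$ be a stationary energy solution. If $\Lambda\neq0$, items i) and ii) imply that $\sB$ is $\frac34$-H\"older in $L^2$ and that $\sB^\eps\to\sB$ in every smaller H\"older exponent. In particular $\sB$ has zero quadratic variation. As in \cite{gp18}, It\^o's formula and Young integration show that, for $F\in\mathcal C$,
\[
F(\sY_t)-F(\sY_0)-\lim_{\eps\to0}\int_0^t(\mathcal L_0+\mathcal A+\mathcal G^\eps)F(\sY_\tau)\,d\tau
\]
is a martingale. Adding the same formula for the reversed process cancels $\mathcal A$ and $\mathcal G^\eps$. This gives
\[
\EE\Big[\Big(\int_0^t\psi(\sY_\tau)\,d\tau\Big)^2\Big]\le C(t+t^2)\|\psi\|_{\mathcal H_{-1}}^2 .
\]
So time integrals extend continuously to $\mathcal H_{-1}$, and the limit above is the time integral of $\mathcal LF$.

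\textit{Conclusion.} Given $\psi\in L^2$, choose $F_k\in\mathcal C$ with $(\lambda-\mathcal L)F_k\to\psi$ in $\mathcal H_{-1}$. By antisymmetry, $F_k$ is Cauchy in $\mathcal H_1$. Its limit $R_\lambda\psi$ does not depend on $\sY$. The martingale property yields
\[
\EE\Big[\int_0^\infty e^{-\lambda\tau}\psi(\sY_{t+\tau})\,d\tau\ \Big|\ \sY_{t'},\,t'\le t\Big]=R_\lambda\psi(\sY_t).
\]
Laplace inversion and induction determine all finite-dimensional distributions. \qed

\begin{thebibliography}{99}\small
\bibitem{abf87} M. Aizenman, D. Barsky, R. Fern\'andez. The phase transition in a general class of Ising-type models is sharp. \textit{J. Stat. Phys.} 47 (1987).
\bibitem{bgs16} O. Blondel, P. Gon\c calves, M. Simon. Convergence to the stochastic Burgers equation from a degenerate microscopic dynamics. \textit{Electron. J. Probab.} 21 (2016).
\bibitem{br84} T. Brox, H. Rost. Equilibrium fluctuations of stochastic particle systems: the role of conserved quantities. \textit{Ann. Probab.} 12 (1984).
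\bibitem{clo01} C.-C. Chang, C. Landim, S. Olla. Equilibrium fluctuations of asymmetric simple exclusion processes in dimension $d\ge3$. \textit{Probab. Theory Related Fields} 119 (2001).
\bibitem{ds26} H. Da Cunha, M. Sasada. Stationary fluctuations for an exclusion process with mass and energy conservation. arXiv:2606.01937.
\bibitem{dss23} J. Ding, J. Song, R. Sun. A new correlation inequality for Ising models with external fields. \textit{Probab. Theory Related Fields} 186 (2023).
\bibitem{dct16} H. Duminil-Copin, V. Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \textit{Comm. Math. Phys.} 343 (2016).
\bibitem{gab26} S. Gabriel. Equilibrium fluctuations of the weakly asymmetric inclusion process. arXiv:2608.29957.
\bibitem{geo11} H.-O. Georgii. \textit{Gibbs Measures and Phase Transitions}, 2nd ed. De Gruyter, 2011.
\bibitem{gj14} P. Gon\c calves, M. Jara. Nonlinear fluctuations of weakly asymmetric interacting particle systems. \textit{Arch. Ration. Mech. Anal.} 212 (2014).
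\bibitem{gjs15} P. Gon\c calves, M. Jara, S. Sethuraman. A stochastic Burgers equation from a class of microscopic interactions. \textit{Ann. Probab.} 43 (2015).
\bibitem{gjs17} P. Gon\c calves, M. Jara, M. Simon. Second order Boltzmann-Gibbs principle for polynomial functions and applications. \textit{J. Stat. Phys.} 166 (2017).
\bibitem{grs25} P. Gon\c calves, M. C. Ricciuti, G. M. Sch\"utz. Stochastic Burgers equation from non-product stationary measures via a generalised second-order Boltzmann-Gibbs principle. arXiv:2510.13549.
\bibitem{gpp24} L. Gr\"afner, N. Perkowski, S. Popat. Energy solutions of singular SPDEs on Hilbert spaces with applications to domains with boundary conditions. arXiv:2411.07680.
\bibitem{gp18} M. Gubinelli, N. Perkowski. Energy solutions of KPZ are unique. \textit{J. Amer. Math. Soc.} 31 (2018).
\bibitem{gp20} M. Gubinelli, N. Perkowski. The infinitesimal generator of the stochastic Burgers equation. \textit{Probab. Theory Related Fields} 178 (2020); arXiv:1810.12014.
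\bibitem{hs94} B. Helffer, J. Sj\"ostrand. On the correlation for Kac-like models in the convex case. \textit{J. Stat. Phys.} 74 (1994).
\bibitem{js03} J. Jacod, A. N. Shiryaev. \textit{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.
\bibitem{jm18} M. Jara, O. Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.
\bibitem{kls84} S. Katz, J. L. Lebowitz, H. Spohn. Nonequilibrium steady states of stochastic lattice gas models of fast ionic conductors. \textit{J. Stat. Phys.} 34 (1984).
\bibitem{klo12} T. Komorowski, C. Landim, S. Olla. \textit{Fluctuations in Markov Processes}. Springer, 2012.
\bibitem{lieb80} E. H. Lieb. A refinement of Simon's correlation inequality. \textit{Comm. Math. Phys.} 77 (1980).
\bibitem{nag98} Y. Nagahata. The gradient condition for one-dimensional symmetric exclusion processes. \textit{J. Stat. Phys.} 91 (1998).
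\bibitem{sjo95} J. Sj\"ostrand. Wiener type algebras of pseudodifferential operators. \textit{S\'eminaire \'Equations aux D\'eriv\'ees Partielles}, \'Ecole Polytechnique, 1994--1995.
\bibitem{sz92} D. W. Stroock, B. Zegarlinski. The logarithmic Sobolev inequality for discrete spin systems on a lattice. \textit{Comm. Math. Phys.} 149 (1992).
\end{thebibliography}

\end{document}
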